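\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
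\newcommand{\T}{\widehat{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\ad}{ad}

\title[Legendrian varieties with unfaithful isotropy]{Singular Legendrian varieties with unfaithful isotropy representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang showed that the subadjoint varieties are the only nonsingular nonlinear Legendrian varieties whose isotropy representation at a general point has a kernel of positive dimension. We study the same condition with arbitrary singularities. Either some nontrivial automorphism fixes a general embedded tangent space pointwise, which forces the secant variety to be defective, or the variety is the twisted cubic or belongs to one of two explicit families. We deduce that Hwang's characterization holds for every linearly nondegenerate Legendrian variety whose singular locus has dimension at most one. This bound is optimal in each dimension $n \geq 3$, and exactly one example with a two-dimensional singular locus is not secant defective.
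\end{abstract}

\maketitle

\noindent {\sc Keywords.} Legendrian variety, isotropy representation, subadjoint variety, Severi variety.

\noindent {\sc MSC2020 Classification.} 14M17, 14N05, 53A20, 53D10

\section{Introduction}\label{s.intro}

Fix a complex symplectic vector space $(V,\sigma)$ of dimension $2n+2 \geq 4$. By a {\em Legendrian variety} we mean an irreducible subvariety $Z \subset \BP V$ whose affine cone has Lagrangian tangent spaces at its nonsingular points. It is {\em nondegenerate} if it spans $\BP V$. A degenerate Legendrian variety is a cone, so a nonsingular one is either linear or nondegenerate. The basic examples are the {\em subadjoint varieties}: the twisted cubic, the Segre products $\BP^1 \times \Q^{n-1}$ of a line and a nonsingular quadric for $n \geq 2$, and the minimal embeddings of
\begin{equation}\label{e.four}
{\rm LG}(3,6), \quad {\rm Gr}(3,6), \quad {\mathbb S}^6 = D_6/P_6, \quad E_7/P_7 .
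\end{equation}

For a nonsingular point $z \in Z$, denote by $\Aut(Z;z) \subset {\rm PGL}(V)$ the group preserving $Z$ and $z$, and by $\iota_z$ its representation on $T_zZ$. Our starting point is Theorem 1.3 of \cite{Hw}.

\begin{theorem}[Hwang]\label{t.Hwang}
A nonsingular nonlinear Legendrian variety of dimension $n \geq 2$ satisfies $\dim \Ker(\iota_z)>0$ at a general point $z$ exactly when it is a subadjoint variety.
\end{theorem}

The analysis of jets of vector fields in \cite{Hw} allows singularities, but the rest of the argument, which passes through the results of \cite{Hw20} on cubic forms, does not. Recently Ye \cite{Ye1} characterized the subadjoint varieties by the degree of the dual variety, with no condition on singularities. One may ask whether nonsingularity can be dropped from Theorem \ref{t.Hwang} as well. It cannot, and our first result says how far it can be relaxed. Write $\BP\T_z \subset \BP V$ for the embedded tangent space at $z$.

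\begin{theorem}\label{t.sharp}
Let $Z \subset \BP^{2n+1}$ be a nondegenerate Legendrian variety and let $z \in Z$ be a general point.
\begin{itemize}
\item[(i)] Assume that $\dim \Sing(Z) \leq 1$, or that $\BP\T_z \cap \Sing(Z) = \emptyset$. Then $\Ker(\iota_z) \neq 1$ if and only if $Z$ is a subadjoint variety.
\item[(ii)] For each $n \geq 3$, there is exactly one $Z$, up to projective equivalence, with $\Ker(\iota_z) \neq 1$, $\dim \Sing(Z) = 2$ and $\Sec(Z) = \BP^{2n+1}$. It is the variety $Z_n$ defined below.
\end{itemize}
\end{theorem}

We derive this from a classification with no assumption on $\Sing(Z)$, which involves two families.

\begin{definition}\label{d.models}
Let $U$ be a vector space with a nondegenerate symmetric form $\langle\,,\rangle$. Put $|u|^2 = \langle u,u\rangle$ and $N = \{u \in U \mid |u|^2=0\}$. Let $S = \C^2$, with basis $s_0,s_1$ and $s_0 \wedge s_1 = 1$.
\begin{itemize}
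\item[(1)] If $\dim U = n-2 \geq 1$, define $Z_n \subset \BP(\Sym^2 S \oplus (S \otimes U) \oplus \Sym^2 S)$ to have the affine cone
$$\{ (a s^2, \ s \otimes u, \ s s') \mid a \in \C,\ s,s' \in S,\ u \in U,\ |u|^2 = a\,(s \wedge s') \}.$$
\item[(2)] Let $\dim U \geq 3$ and let $(P,\omega)$ be a symplectic vector space, possibly zero. For $M \in \Hom(U,P)$, define $M^\dagger \in \Hom(P,U)$ by $\langle M^\dagger v,u\rangle = \omega(v,Mu)$. A linear subspace $\sM \subset \Hom(U,P)$ is {\em admissible} if $\sM u \subset P$ is Lagrangian for a general $u \in N$, and $(M^\dagger M)^2$ is a scalar for each $M \in \sM$. In this case, define $Z(\sM) \subset \BP(U \oplus P \oplus U)$ to have as affine cone the closure of
\begin{equation}\label{e.ZM}
\{ (u, \ Mu, \ tu + \tfrac12 M^\dagger M u) \mid u \in N,\ M \in \sM,\ t \in \C \}.
\end{equation}
\end{itemize}
\end{definition}

These varieties are Legendrian for the symplectic forms given in Section \ref{s.models}. For instance, $P=0$ gives $\BP^1 \times \Q^{n-1}$.

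\begin{theorem}\label{t.class}
Let $Z \subset \BP V$ be a nondegenerate Legendrian variety and let $z \in Z$ be a general point. Then $\Ker(\iota_z) \neq 1$ if and only if at least one of the following holds.
\begin{itemize}
\item[(a)] A nontrivial element of $\Aut(Z;z)$ fixes $\BP\T_z$ pointwise.
\item[(b)] Up to a symplectic isomorphism, $Z$ is the twisted cubic, or $Z_n$, or $Z(\sM)$ for an admissible $\sM$.
\end{itemize}
If $\Sec(Z) = \BP V$, then {\rm (a)} does not occur. Moreover, the kernel of $\iota_z$ on the contact automorphisms $\Aut(Z;z) \cap {\rm PSp}(V)$ is nontrivial if and only if {\rm (b)} holds or
\begin{itemize}
\item[(a$'$)] $Z$ lies on a quadric hypersurface singular along $\BP\T_z$.
\end{itemize}
\end{theorem}

Thus (b) is the complete answer for varieties that are not secant defective. We do not list the varieties in (a), since they realize every stable birational type (Example \ref{ex.conormal}). Nor do we enumerate the admissible spaces: the varieties $Z(\sM)$ of dimension $n$ have at least $n^3/27 - O(n^2)$ moduli (Example \ref{ex.moduli}).

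The idea of the proof is to find an element of the Lie algebra of $\Ker(\iota_z)$ which behaves like a highest root vector, and to recover $Z$ from the weights of an $\fsl_2$-triple containing it. Theorem \ref{t.Hwang} is not used. To pass to Theorem \ref{t.sharp}, we follow \cite{Hw} in using the lines through $z$ and the rigidity theorem of \cite{HY}. The prolongation theory of \cite{Hw20} is replaced by theorems of Graham and Zak.

Several ingredients have precedents. The use of quadrics and of symplectic adjoints to study automorphisms is due to Buczy\'nski \cite{Bu06}, \cite{Bu07}. The search for the triple is modeled on the theory of inner ideals (see \cite{Be}). The variety $Z_n$ is what the construction in Section 4.3 of \cite{LM} gives for the cubic $x_1(x_1x_2 + x_3^2 + \cdots + x_n^2)$, and $Z_3$ appears for a different purpose in Remark 3.3 of \cite{Ye2}. Cubic forms of the shape (\ref{e.f}) below, with $p$ coming from a Clifford module, and their hidden symmetries occur in special geometry \cite{dWV}, \cite{dWVV}.

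Section \ref{s.prelim} contains general facts on automorphisms and lines. Section \ref{s.fix} treats condition (a), and Section \ref{s.models} the two families. Theorem \ref{t.class} is proved in Section \ref{s.triple} and Theorem \ref{t.sharp} in Section \ref{s.sing}.

\section{Automorphisms and lines of Legendrian varieties}\label{s.prelim}

\begin{notation}\label{n.basic}
Let $Z \subset \BP V$ be a nondegenerate Legendrian variety, $L \subset V$ its affine cone, $L^o$ the nonsingular locus of $L$, and $\T_y \subset V$ the tangent space at $y \in L^o$. We use the same letter for a nonzero vector and its class in $\BP V$. Since $\sigma(\T_y,y)=0$ and $L$ spans $V$,
\begin{equation}\label{e.nondeg}
\bigcap_{y \in \Omega} \T_y = 0 \quad \mbox{for any Zariski dense } \Omega \subset L^o.
\end{equation}
For $B \in \End(V)$, define $B^\dagger$ by $\sigma(Bu,v) = \sigma(u,B^\dagger v)$. Put
\begin{align*}
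\fa &= \{ B \in \End(V) \mid By \in \T_y \mbox{ for all } y \in L^o\}, \qquad \fg = \fa \cap \fsp(V), \\
\sA &= \{ B \in \End(V) \mid B\T_y \subset \T_y \mbox{ for all } y \in L^o\}, \\
\fk_z &= \{ X \in \fa \mid Xz = 0,\ X\T_z \subset \C z\}, \qquad \ff_z = \{X \in \fa \mid X\T_z = 0\}.
\end{align*}
Then $\fa$ is the Lie algebra of the linear automorphism group $\Aut(L)$. The associative algebra $\sA$ is contained in $\fa$ and normalized by $\Aut(L)$, so it is an ideal of $\fa$. For $B \in \fsp(V)$, the quadratic form $q_B(v) = \sigma(Bv,v)$ has differential $2\sigma(Bv,\cdot)$. Hence $B \in \fg$ if and only if $q_B|_L = 0$. All open sets of general points will be taken $\Aut(L)$-invariant.
\end{notation}

\begin{lemma}\label{l.unip}
The group $\Ker(\iota_z)$ and its subgroup fixing $\BP\T_z$ pointwise lift to unipotent subgroups of ${\rm GL}(V)$, with Lie algebras $\fk_z$ and $\ff_z$. In particular, they are connected.
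\end{lemma}

\begin{proof}
Lift an element of $\Ker(\iota_z)$ to $g \in \Aut(L)$ with $gz=z$. The order of vanishing on $Z$ at $z$ gives a finite filtration of $V^*$, because $Z$ is irreducible and nondegenerate. Its graded pieces embed in the spaces $\Sym^j T_z^*Z \otimes (\C z)^*$, on which $g$ acts trivially. So $g$ is unipotent. The description of the Lie algebras is immediate.
\end{proof}

Automorphisms of a singular $Z$ need not preserve the contact structure. The next lemma deals with this.

\begin{lemma}\label{l.adjoint}
\begin{itemize}
\item[(i)] If $B \in \fa$, then $B + B^\dagger \in \sA$, $B^\dagger \in \fa$ and $B\sA \subset \fa$.
\item[(ii)] Any $\fsl_2$-triple in $\fa$ is conjugate under $\Aut(L)$ to one in $\fg$.
\end{itemize}
\end{lemma}

\begin{proof}
The spaces $\exp(tB)\T_y$ are isotropic. Differentiating at $t=0$ gives $\sigma((B+B^\dagger)\T_y,\T_y)=0$. Thus $B+B^\dagger \in \sA$ and $B^\dagger \in \fa$. Clearly $\sA^\dagger = \sA$ and $\sA\fa \subset \fa$. Taking adjoints completes (i).

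By (i), $\fa = \fg + \sA$. If $\sA$ is solvable, then a Levi subalgebra of $\fg$ is one of $\fa$, and (ii) follows from Malcev's theorem. If $\sA$ is not solvable, Wedderburn's theorem gives nonzero matrix units $e_{ij} \in \sA$, $1 \leq i,j \leq 2$. The invertible elements of $\sA$ form a connected group with Lie algebra $\sA$, which is dense in $\sA$. So $\sA L \subset L$. Put $e = e_{11}$. As $\T_y = e\T_y \oplus (1-e)\T_y$, comparing dimensions gives $L = eL \times (1-e)L$. For $u,v \in eL$ we get $u + e_{21}v \in L$, and applying $e_{11}+e_{12}$ gives $u+v \in eL$. Hence $eL$ is a nonzero linear subspace contained in every $\T_y$, contradicting (\ref{e.nondeg}).
\end{proof}

\begin{lemma}\label{l.derive}
Fix a linear subspace $\fu \subset \End(V)$. If $z \in L$ is general and $B \in \fu$ satisfies $Bz=0$, then $B\T_z \subset \fu z$.
\end{lemma}

\begin{proof}
Near $z$, the spaces $\{B' \in \fu \mid B'y=0\}$ form a vector bundle. Extend $B$ to a local section $B_y$. Differentiating $B_y y=0$ in a direction $t \in \T_z$ gives $Bt = -(\partial_t B_y) z \in \fu z$.
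\end{proof}

\begin{lemma}\label{l.line}
Let $y \mapsto w(y) \in \T_y$ be a holomorphic vector field on an open subset of $L^o$ with $\sigma(w,{\rm d}w)=0$. Then $y + \C w(y) \subset L$ for all $y$ in this open set.
\end{lemma}

\begin{proof}
We have $\sigma(y,w)=0$ and $\sigma(y,{\rm d}y) = \sigma(w,{\rm d}y)=0$, hence also $\sigma(y,{\rm d}w)=0$. So the map $\phi(y,t) = y + tw(y)$ pulls back the 1-form $\sigma(v,{\rm d}v)$ on $V$ to zero. Then $\phi^*\sigma=0$, and $\phi$ has rank at most $n+1$. Near $t=0$ its rank is exactly $n+1$. By the constant rank theorem, its image there is an $(n+1)$-dimensional manifold containing an open piece of $L$. Thus $\phi(y,t) \in L$ for small $t$, hence for all $t$.
\end{proof}

For $t_1,t_2,t_3 \in \T_z$, extend $t_2$ to a local vector field $\tilde t_2$ on $L$ and put $F_z(t_1,t_2,t_3) = \sigma(\partial_{t_1}\tilde t_2,t_3)$. This is the second fundamental form, read through $V/\T_z \cong \T_z^*$. It is symmetric and descends to a cubic form $f^z$ on $\T_z/\C z$. When the partial derivatives of $f^z$ are linearly independent, they span the second fundamental form and $f^z$ spans the third (Proposition 2.4 of \cite{Hw}). Using the vector field $y \mapsto By$, we see that
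\begin{equation}\label{e.FB}
F_z(Bz,t,t') = \sigma(Bt,t') \quad \mbox{for } B \in \fa \mbox{ and } t,t' \in \T_z.
\end{equation}
Let $\Sigma_z \subset \BP(\T_z/\C z)$ be the scheme defined by the partial derivatives of $f^z$. The first assertion below is Theorem 16 of \cite{LM}, and the second refines Proposition 2.7 (ii) of \cite{Hw}.

\begin{proposition}\label{p.lines}
For a general $z$, the points of $\Sigma_z$ are the directions of the lines on $Z$ through $z$. If such a line is disjoint from $\Sing(Z)$, then the scheme $\Sigma_z$ is nonsingular at the corresponding point.
\end{proposition}

\begin{proof}
Directions of lines clearly lie in $\Sigma_z$. Conversely, consider a component of $\{(y,w) \mid y \in L^o,\ w \in \T_y,\ F_y(w,w,\cdot)=0\}$ dominating $L$. Through its general point there is a local section $w(y)$, and this satisfies $\sigma(w,{\rm d}w)=0$. By Lemma \ref{l.line}, the closed condition $y + \C w \subset L$ holds on the whole component.

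Let $\ell$ be a line through $z$ with direction $w$, disjoint from $\Sing(Z)$. As $z$ is general, $\ell$ is a free rational curve in the nonsingular locus (Section II.3 of \cite{Ko}). Its normal bundle is a subbundle of $\sO(1)^{2n}$, so it is $\sO(1)^a \oplus \sO^b$ with $a+b=n-1$. The lines through $z$ near $\ell$ form a family of dimension $a$. The bundle $\T|_\ell$ is an extension of $\sO^a \oplus \sO(-1)^b$ by $\sO^2$, hence equals $\sO^{a+2} \oplus \sO(-1)^b$. Differentiation along $\ell$ gives a homomorphism
$$\T|_\ell \to (V/\T)|_\ell \otimes \Omega^1_\ell \cong \sO(-2)^{a+2} \oplus \sO(-1)^b,$$
whose value at $z$ is $F_z(w,\cdot,\cdot)$. It kills $\sO^{a+2}$ and is given on $\sO(-1)^b$ by a constant $b \times b$ matrix. A vector in the kernel of this matrix would give a subbundle $\sO(-1) \subset \sO(-1)^b$ whose fibers span a 2-dimensional subspace of $V$ contained in every fiber of $\T|_\ell$. This subbundle would lie in $\sO^{a+2}$, which is absurd. So $F_z(w,\cdot,\cdot)$ has rank $b$, and the Zariski tangent space of $\Sigma_z$ at $w$ has dimension $n-1-b=a$.
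\end{proof}

\section{Automorphisms fixing a general tangent space}\label{s.fix}

\begin{proposition}\label{p.fix}
Suppose that $\ff_z \neq 0$ for a general $z$. Then $\Sec(Z) \neq \BP V$, a general $\BP\T_z$ meets $\Sing(Z)$, and $\dim \Sing(Z) \geq 2$.
\end{proposition}

\begin{proof}
If $X \in \ff_z$, then $X^\dagger V \subset \T_z$. So $X^2 = X(X+X^\dagger)$, which belongs to $\ff_z$ by Lemma \ref{l.adjoint} (i). Elements of $\ff_z$ are nilpotent by Lemma \ref{l.unip}. Squaring a nonzero rational section $z \mapsto X_z \in \ff_z$ repeatedly, we may therefore assume that $X_z \neq 0$ and $X_z^2=0$ on a Zariski open set $\Omega \subset L^o$.

Put $R_z = X_z^\dagger \in \fa$. For $y \in L$ we have $y + tR_zy = \exp(tR_z)y \in L$, so the span of $y$ and $R_zy$ lies in $L$. For general $y$ and $z$, the vector $R_zy$ is a nonzero element of $\T_y \cap \T_z$. Terracini's lemma gives $\Sec(Z) \neq \BP V$.

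We claim that
\begin{equation}\label{e.RL}
R_zL \subset \T_z \cap \Sing(L) \quad \mbox{for all } z \in \Omega.
\end{equation}
It suffices to treat $w_0 = R_{z_0}y$, where $z_0 \in \Omega$, $y \in L$ and $\sigma(y,z_0) \neq 0$. Suppose that $w_0 \in L^o$. Near $z_0$, the vector field $w(z) = R_zy$ takes values in $L^o$, so $\sigma(w,{\rm d}w)=0$. By Lemma \ref{l.line}, the span of $z_0$ and $w_0$ lies in $L$. So does the span of $y$ and $w_0$. Then $y$ and $z_0$ both lie in the Lagrangian space $\T_{w_0}$, a contradiction. This proves (\ref{e.RL}) and the second assertion.

If $R_z$ had rank one, its image would lie in $\T_y$ for all general $y$, contradicting (\ref{e.nondeg}). So the irreducible cone $\overline{R_zL}$ has dimension at least 2. If $\dim\Sing(L) \leq 2$, this cone is a component of $\Sing(L)$. One component then occurs for a Zariski dense set of $z$, and (\ref{e.RL}) contradicts (\ref{e.nondeg}).
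\end{proof}

\begin{example}\label{ex.conormal}
Take any irreducible projective variety of positive dimension, and let $B \subset \BP W$ be its fourth Veronese image, in its linear span. Let $L \subset W \oplus W^*$ be the closure of the conormal bundle of the cone over $B$. This is a Lagrangian cone. It contains the cones over $B$ and over its dual variety, so it spans $W \oplus W^*$, because $B$ is not a cone. For a general $x \in B$, choose linear forms $s,t$ in the original embedding with $s(x)=0$ and $s/t$ nonconstant. The relation $(s^2t^2)(s^4) = (s^3t)^2$ defines a quadric containing $B$ and singular along its tangent space at $x$. Pulling it back to $W \oplus W^*$ shows that $\BP L$ satisfies (a$'$), hence (a). Note that $\BP L$ is birational to the product of $B$ and a projective space.
\end{example}

\section{Two families of Legendrian varieties}\label{s.models}

We use the following observation twice. Let $\fm \subset \fsp(V)$ be a subalgebra of nilpotent endomorphisms, and let $C \subset V$ be an irreducible cone such that $T_zC + \fm z$ is Lagrangian for a general $z \in C$. This space is the image of the differential of the action map $\exp(\fm) \times C \to V$ at $(1,z)$. Hence the closure $L$ of $\exp(\fm)C$ is a Lagrangian cone, a general point of $L$ is a translate of a general $z \in C$, and $\T_z = T_zC + \fm z$.

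In both families, $X,H,Y$ denotes the standard basis of $\fsl(S)$, with $Xs_1=s_0$ and $Ys_0=s_1$. We write $V_j$ for the $j$-eigenspace of $H$.

\begin{notation}\label{n.two}
Let $(E,\varepsilon)$ be a symplectic plane with a basis $e_1,e_2$ such that $\varepsilon(e_2,e_1)=1$. In $V = (\Sym^2S \otimes E) \oplus (S \otimes U)$, write
$$(e,u,e',u',e'') = s_0^2 \otimes e + s_0 \otimes u + 2s_0s_1 \otimes e' + s_1 \otimes u' + 2s_1^2 \otimes e''.$$
Then $Y(e,u,e',u',e'') = (0,0,e,u,e')$, and the symplectic form
$$\sigma = \varepsilon(e,\tilde e'') - \varepsilon(e',\tilde e') + \varepsilon(e'',\tilde e) + \langle u,\tilde u'\rangle - \langle u',\tilde u\rangle$$
is $\fsl(S)$-invariant. For $\alpha \in \Hom(E,U)$, define $\alpha^\dagger$ by $\varepsilon(\alpha^\dagger u,e) = \langle \alpha e,u\rangle$. The elements of $\fsp(V)$ of weight $-1$ commuting with $Y$ are exactly the maps
$$\xi_\alpha(e,u,e',u',e'') = (0,\ \alpha e,\ \alpha^\dagger u,\ \alpha e',\ \alpha^\dagger u').$$
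The basis $e_1,e_2$ identifies $V$ with the space in Definition \ref{d.models} (1).
\end{notation}

\begin{proposition}\label{p.Zn}
Let $\fm = \C Y \oplus \{\xi_\alpha \mid \alpha e_2=0\}$. The cone over $Z_n$ is the closure of $\exp(\fm)V_2$. The variety $Z_n$ is Legendrian, $\Sec(Z_n) = \BP V$, and $\fk_z \cap \fg \neq 0$ at a general point. Its singular locus is a plane which meets a general $\BP\T_z$.
\end{proposition}

\begin{proof}
If $\alpha e_2=0$ and $\alpha e_1=u$, then $\alpha^\dagger = \langle u,\cdot\rangle e_2$. It follows that $\fm$ is abelian. Moreover $\exp(\xi_\alpha)$ sends $s_0^2 \otimes (ae_1+ce_2)$ to
$$\bigl(as_0^2,\ s_0 \otimes au,\ s_0(cs_0 + a|u|^2s_1)\bigr),$$
in the notation of Definition \ref{d.models} (1). These points are dense among those with $s=s_0$. Applying $\exp(\C Y)$ gives the first assertion.

For a general $z \in V_2$, the space $V_2 + \fm z = V_2 \oplus V_1 \oplus \C Yz$ is Lagrangian. So $Z_n$ is Legendrian and this space is $\T_z$. As $Z_n$ is visibly ${\rm SL}(S)$-invariant, $X \in \fk_z \cap \fg$. For another general $z' \in V_2$, the Weyl element of ${\rm SL}(S)$ sends $\T_{z'}$ to $V_{-2} \oplus V_{-1} \oplus \C Yz'$, which is complementary to $\T_z$. Thus $\Sec(Z_n)=\BP V$ by Terracini's lemma.

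For fixed $[s] \in \BP S$, the equation $|u|^2 = a(s \wedge s')$ defines a quadric of rank $n \geq 3$ in $\BP^n$, singular only at $(0,0,s^2)$. Let $\widetilde Z \to \BP S$ be the irreducible total space of these quadrics, and let $\Pi = \BP(0 \oplus 0 \oplus \Sym^2S) \subset Z_n$. The finite map $\widetilde Z \to Z_n$ is an isomorphism over $Z_n \setminus \Pi$, because $[s]$ is a regular function of $(as^2,s \otimes u) \neq 0$. So $Z_n \setminus \Pi$ is nonsingular. A general point $ss'$ of $\Pi$ has two preimages, so $Z_n$ is not normal there. Hence $\Sing(Z_n)=\Pi$, which contains $s_0^2 \otimes e_2 \in \T_z$.
\end{proof}

\begin{notation}\label{n.one}
In $V = (S \otimes U) \oplus P$, write $(u,v,u') = s_0 \otimes u + v + s_1 \otimes u'$ and put
$$\sigma = \langle u,\tilde u'\rangle - \langle u',\tilde u\rangle + \omega(v,\tilde v).$$
Then $X(u,v,u') = (u',0,0)$ and $Y(u,v,u') = (0,0,u)$. For $M \in \Hom(U,P)$, define $\xi_M \in \fsp(V)$ by $\xi_M(u,v,u') = (0,Mu,M^\dagger v)$. We have
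\begin{equation}\label{e.quadrics}
q_X = |u'|^2, \qquad q_Y = -|u|^2, \qquad q_{\xi_M} = 2\omega(Mu,v).
\end{equation}
The endomorphism $M^\dagger M$ is skew-symmetric, so $|M^\dagger Mu|^2 = -\langle (M^\dagger M)^2u,u\rangle$. When $\dim U \geq 3$, it follows that
\begin{equation}\label{e.null}
(M^\dagger M)^2 \mbox{ is a scalar} \iff M^\dagger M(N) \subset N.
\end{equation}
\end{notation}

\begin{proposition}\label{p.ZM}
If $\sM$ is admissible, then $Z(\sM)$ is Legendrian, and $\fg$ contains $X$, $Y$ and $\xi_M$ for all $M \in \sM$. A general point is equivalent, under a contact automorphism, to $z=(u,0,0)$ with $u \in N$ general. At this point
\begin{equation}\label{e.T}
\T_z = u^\perp \oplus \sM u \oplus \C u \quad \mbox{and} \quad X \in \fk_z \cap \fg.
\end{equation}
\end{proposition}

\begin{proof}
For $M_1,M_2 \in \sM$, the endomorphism $M_1^\dagger M_2 - M_2^\dagger M_1$ is symmetric, and its quadratic form $2\omega(M_2u,M_1u)$ vanishes on $N$. Therefore
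\begin{equation}\label{e.scalar}
M_1^\dagger M_2 - M_2^\dagger M_1 \in \C \cdot {\rm Id}_U,
\end{equation}
that is, $[\xi_{M_1},\xi_{M_2}] \in \C Y$. So $\fm = \C Y \oplus \{\xi_M \mid M \in \sM\}$ is a Lie algebra, and the set (\ref{e.ZM}) is $\exp(\fm)N$. The space $T_uN + \fm z$ is the Lagrangian space in (\ref{e.T}), so the observation at the start of this section applies. By (\ref{e.null}), $q_X$ vanishes on (\ref{e.ZM}). Thus $X \in \fg$, and clearly $Xz=0$ and $X\T_z = \C z$.
\end{proof}

\begin{proposition}\label{p.cubic}
In Proposition \ref{p.ZM}, put $W = u^\perp/\C u$ and $\Lambda_u = \sM u$. The rule $p(Mu) = M^\dagger Mu \bmod \C u$ defines a quadratic map $p: \Lambda_u \to W$. Up to a nonzero factor, the cubic form on $\T_z/\C z = W \oplus \Lambda_u \oplus \C$ is
\begin{equation}\label{e.f}
f^z(w,v,a) = a|w|^2 + \langle w,p(v)\rangle, \quad \mbox{and} \quad |p(v)|^2 = 0.
\end{equation}
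The derivative of $u \mapsto \Lambda_u$ in the direction $w$, viewed as a quadratic form on $\Lambda_u$, is $p_w := \langle w,p(\cdot)\rangle$.
\end{proposition}

\begin{proof}
The tensor $F$ is invariant under $\exp(\C H)$, and $F_{\lambda z} = \lambda^{-1}F_z$. So $F_z$ vanishes on three weight vectors unless their weights add up to 1. For $w \in u^\perp$ and $v = Mu = \xi_Mz$, formula (\ref{e.FB}) gives
$$F_z(Yz,w,w) = -|w|^2, \qquad F_z(v,v,w) = -\langle M^\dagger Mu,w\rangle.$$
Thus $p$ is well defined, and (\ref{e.f}) follows with the help of (\ref{e.null}). The derivative of $\Lambda_u$ is the form $Mu \mapsto \omega(Mu,Mw) = p_w(Mu)$.
\end{proof}

\begin{example}\label{ex.moduli}
Every cubic as in (\ref{e.f}) occurs. Let $W$ be a nondegenerate quadratic space and let $p: R \to W$ be a quadratic map with $|p|^2=0$. Put $U = \C \oplus W \oplus \C$ with $|(t,w,s)|^2 = |w|^2+2ts$, and $P = R \oplus R^*$ with $\omega((v,\phi),(v',\phi')) = \phi'(v)-\phi(v')$. For $v \in R$, define
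$$M_v(t,w,s) = (tv,\ \langle w,p(v,\cdot)\rangle).$$
Then $M_v^\dagger M_v(t,w,s) = (0,\ tp(v),\ -\langle w,p(v)\rangle)$, so $(M_v^\dagger M_v)^2=0$. Put $\sM=\{M_v \mid v \in R\}$. For $u=(1,w,s) \in N$, the space $\sM u$ is the graph of $p_w$. So $\sM$ is admissible, and Proposition \ref{p.cubic} returns the given $p$ at every general point.

If some $p_w$ is nondegenerate, two general spaces $\Lambda_u$ are complementary. Then (\ref{e.T}) and the Weyl element give $\Sec(Z(\sM)) = \BP V$, as in Proposition \ref{p.Zn}.

Now let $\dim R=r$ and $\dim W=2m$, so that $n=2m+r+1$. Let $p$ be a general quadratic map into a fixed maximal isotropic subspace of $W$. The cubics (\ref{e.f}) form a family of dimension $mr(r+1)/2$, and projectively equivalent varieties have ${\rm GL}_n$-equivalent cubics. So we obtain at least $mr(r+1)/2 - n^2$ moduli. For $m = \lfloor n/6 \rfloor$, this is $n^3/27 - O(n^2)$.
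\end{example}

\section{Classification by $\fsl_2$-triples}\label{s.triple}

In this section, $Z$ is nondegenerate and $\fh$ is either $\fa$ or $\C\,{\rm Id}_V \oplus \fg$. We assume that for a general $z$,
\begin{equation}\label{e.assume}
\fk := \fk_z \cap \fh \neq 0 \quad \mbox{and} \quad \ff_z \cap \fh = 0.
\end{equation}
Write $T = \T_z$. Integer subscripts denote eigenspaces of $H$.

\begin{proposition}\label{p.triple}
After moving $z$ by an element of $\Aut(L)$, there is an $\fsl_2$-triple $X,H,Y$ in $\fg$ with $X \in \fk$, such that
\begin{itemize}
\item[(i)] $\fh_{-2} = \C Y$ and $\fh_j=0$ for $j<-2$;
\item[(ii)] $Hz=kz$ for an integer $k \geq 1$, and $T = T_k \oplus \fh_{-1}z \oplus \C Yz$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\fr$ be the radical of $\fh$. By Lie's theorem, the nilpotent endomorphisms in $\fr$ form a linear subspace $\fu$. If $X \in \fk \cap \fr$, then $X \in \fu$ by Lemma \ref{l.unip}, and Lemma \ref{l.derive} gives $XT \subset \C z \cap \fu z = 0$. By (\ref{e.assume}), we conclude that $\fk \cap \fr=0$.

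For $X \in \fk$ and $B \in \fh$, we have
\begin{equation}\label{e.stab}
[X,B]z = XBz \in \C z.
\end{equation}
So $[X,B]$ preserves $\C z$ and hence $T$. It follows that
\begin{equation}\label{e.inner}
(\ad X)^2\fh \subset \fk \quad \mbox{for all } X \in \fk.
\end{equation}
Take a nonzero element of $\fk$. Its image $\bar X$ in the semisimple algebra $\bar\fh = \fh/\fr$ is nonzero and nilpotent, so it belongs to a triple $\bar X,\bar H,\bar Y$. The largest eigenvalue of $\ad\bar H$ is at least 2, so its eigenspace lies in $(\ad\bar X)^2\bar\fh$. By (\ref{e.inner}), this eigenspace lies in the image of $\fk$. Choosing positive roots for which $\bar H$ is dominant, we see that it contains a highest root vector $e$ of a simple ideal. Such a vector satisfies $(\ad e)^2\bar\fh = \C e$.

Let $X \in \fk$ be the preimage of $e$. From (\ref{e.inner}) and $\fk \cap \fr=0$ we get $(\ad X)^2\fh = \C X$. In particular, some $H \in [X,\fh]$ satisfies $[H,X]=2X$. By Morozov's lemma (Section III.11 of \cite{Ja}), such a pair in any finite-dimensional complex Lie algebra extends to a triple $X,H,Y$. Now (i) follows from $(\ad X)^2\fh = \C X$. If $\fh = \C\,{\rm Id}_V \oplus \fg$, the triple lies in $\fg$. If $\fh=\fa$, we move it into $\fg$ by Lemma \ref{l.adjoint} (ii), and move $z$ with it.

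By (\ref{e.stab}), $Hz=kz$ for some $k$, which is a nonnegative integer because $Xz=0$. For $j>0$ we have $\fh_j \subset [X,\fh]$, so $\fh_jz \subset \C z \cap V_{k+j} = 0$. Lemma \ref{l.derive} gives $(H-k)T \subset \fh z$. This yields the decomposition of $T$. Finally, $XT = \C z$ by (\ref{e.assume}), so $T_{k-2} \neq 0$. Hence $Yz \neq 0$ and $k \geq 1$.
\end{proof}

Since $V/T \cong T^*$, the weights of $V$, counted with multiplicity, are those of $T$ together with their negatives. The weights of $T$ lie in $\{k,k-1,k-2\}$, and $k-2$ occurs exactly once. We treat the values of $k$ in turn.

\begin{lemma}\label{l.k3}
If $k \geq 3$, then $Z$ is the twisted cubic.
\end{lemma}

\begin{proof}
The weight $k-4$ of $Y^2z \neq 0$ is not a weight of $T$. So $k-4 \leq 2-k$, and $k=3$. Then $V_0=0$ and $\dim V_1=1$, so $V$ is irreducible. Thus $V = \Sym^3S$, and the curve $Z$ is the orbit of the highest weight line.
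\end{proof}

\begin{lemma}\label{l.k2}
If $k=2$, then $Z$ is $\BP^1 \times \Q^1$ or $Z_n$.
\end{lemma}

\begin{proof}
The multiplicity space $E \neq 0$ of $\Sym^2S$ in $V$ is symplectic, and $\dim V_0=2$. So $\dim E=2$, there is no trivial summand, and $(V,\sigma)$ is as in Notation \ref{n.two}. Since $V/T$ has no positive weight, $T = V_2 \oplus V_1 \oplus \C Yz$ and $\fh_{-1}z = V_1$. The fixed locus of the one-dimensional torus generated by $H-2$ on $L^o$ is nonsingular, with tangent space $T_2 = V_2$ at $z$. Hence $V_2 \subset L$. If $U=0$, this gives $Z = \BP E \times \Q^1$. Assume from now on that $U \neq 0$.

For $B \in \fh_{-1}$, the element $J = B+B^\dagger$ lies in $\sA \cap \fh_{-1}$. It commutes with $Y$ because $\fh_{-3}=0$. So $YJz = JYz \in T_{-1}=0$, and $Jz=0$ as $Y$ is injective on $V_1$. Consequently $\fg_{-1}z = V_1$. Choose $e_1$ so that $z = s_0^2 \otimes e_1$. Then $\fg_{-1}$ consists of elements $\xi_\alpha$, and $\alpha e_1$ takes all values in $U$.

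For $\xi_\alpha,\xi_\beta \in \fg_{-1}$, we have $[\xi_\alpha,\xi_\beta]=cY$ for some $c \in \C$. This means that
$$\alpha^\dagger\beta - \beta^\dagger\alpha = c\,{\rm Id}_E, \qquad \alpha\beta^\dagger - \beta\alpha^\dagger = c\,{\rm Id}_U.$$
Adding the traces gives $c=0$. The second equation then says that $\varepsilon(\alpha^\dagger u,\beta^\dagger u)=0$ for all $u \in U$, that is,
$$(\alpha e_1)(\beta e_2) = (\alpha e_2)(\beta e_1) \quad \mbox{in } \Sym^2U.$$
Fix $\beta$ with $\beta e_1 \neq 0$. The rational function $\rho = \beta e_2/\beta e_1$ on $U^*$ satisfies $\alpha e_2 = \rho \cdot \alpha e_1$ for all $\alpha$. Its product with every linear form is linear, so it is constant. Replacing $e_2$ by $e_2-\rho e_1$, we get $\fg_{-1} = \{\xi_\alpha \mid \alpha e_2=0\}$. By Proposition \ref{p.Zn}, $Z$ contains $Z_n$, and the two have the same dimension.
\end{proof}

\begin{lemma}\label{l.k1}
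If $k=1$, then $Z = Z(\sM)$ for an admissible $\sM$.
\end{lemma}

\begin{proof}
Here $(V,\sigma)$ is as in Notation \ref{n.one}, with $U=V_1$ and $P=V_0$. As $T$ is Lagrangian, $T_1$ is a hyperplane of $U$ and $T_0 = \fh_{-1}z$ is Lagrangian in $P$. By the fixed locus argument of Lemma \ref{l.k2}, the component $C$ of $L \cap U$ through $z$ is a hypersurface of $U$ with tangent space $T_1$ at $z$. It lies in $N$ because $q_Y|_L=0$.

Let $\sM \subset \Hom(U,P)$ consist of the restrictions to $U$ of the elements of $\fh_{-1}$. By Proposition \ref{p.triple} (ii), the set $\exp(\fh_{-1} \oplus \fh_{-2})C$ is dense in $L$. Its points have the form
\begin{equation}\label{e.shape}
(u,M'u,u') \quad \mbox{with } u \in C,\ M' \in \sM,\ u' \in U.
\end{equation}
Since $L$ spans $V$, the cone $C$ spans $U$. So $\dim U \geq 3$ and $C=N$. For a general $u \in N$, the space $\sM u$ is tangent to $L$, hence isotropic, and its dimension is at least that of $\sM z = T_0$. So it is Lagrangian in $P$.

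It follows that $q_{\xi_M}$ vanishes on the points (\ref{e.shape}) for each $M \in \sM$. Thus $\xi_M \in \fg$, and $L$ contains the set (\ref{e.ZM}). The vanishing of $q_X$ on this set, together with (\ref{e.null}), shows that $\sM$ is admissible. Then $Z=Z(\sM)$ by dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.class}]
By Lemma \ref{l.unip}, the two kernels in the statement are nontrivial exactly when $\fk_z \neq 0$ and when $\fk_z \cap \fg \neq 0$, respectively. Condition (a) means $\ff_z \neq 0$. Condition (a$'$) means $\ff_z \cap \fg \neq 0$, because the quadric $q_X$ is singular exactly along $\Ker(X)$. Note that the nilpotent elements of $\C\,{\rm Id}_V \oplus \fg$ lie in $\fg$.

Suppose that the relevant kernel is nontrivial and that (a), respectively (a$'$), fails. Then (\ref{e.assume}) holds for the corresponding $\fh$. Lemmas \ref{l.k3}, \ref{l.k2} and \ref{l.k1} give (b), since $\BP^1 \times \Q^1$ is of the form $Z(\sM)$. Conversely, (b) implies $\fk_z \cap \fg \neq 0$. This is clear for the twisted cubic, and follows from Propositions \ref{p.Zn} and \ref{p.ZM} otherwise. The assertion on $\Sec(Z)$ is part of Proposition \ref{p.fix}.
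\end{proof}

\section{Singular loci and subadjoint varieties}\label{s.sing}

We need three published results. The first is a special case of Theorem 1.2 of \cite{Gr}, which extends a theorem of Ilic and Landsberg \cite{IL}.

\begin{theorem}\label{t.Graham}
If a symmetric $r \times r$ matrix of linear forms has constant rank $\rho>0$ on a projective variety of dimension $d$, then $d \leq r-\rho$.
\end{theorem}

The second combines Corollary II.2.11 and Theorem IV.4.7 of \cite{Za}.

\begin{theorem}\label{t.Zak}
Let $\sC \subset \BP^m$ be an irreducible nonsingular nondegenerate variety of dimension $r \geq 1$ with $\Sec(\sC) \neq \BP^m$. Then $m \geq \frac32 r+2$. If equality holds, then $\sC$ is one of the four Severi varieties, and $\Sec(\sC)$ is a cubic hypersurface.
\end{theorem}

These four cubics are the cubic forms of the varieties (\ref{e.four}); see Proposition 3.1 of \cite{Hw}. The third result is a special case of Theorem 1 of \cite{HY}. That theorem concerns germs of submanifolds, so singularities play no role in it.

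\begin{theorem}\label{t.HY}
An irreducible nondegenerate projective variety whose fundamental forms at a general point are isomorphic to those of a variety in {\rm (\ref{e.four})} is projectively equivalent to that variety.
\end{theorem}

In the next two propositions, $Z=Z(\sM)$ is nondegenerate and $z=(u,0,0)$ with $u \in N$ general. We use the notation of Proposition \ref{p.cubic}, and put $r = \dim\Lambda_u$ and $d = \dim W-2 = \dim U - 4$. A vector of $P$ lying in $\Lambda_u$ for all general $u$ is orthogonal to (\ref{e.ZM}). So
\begin{equation}\label{e.Lambda}
\mbox{no nonzero vector lies in $\Lambda_u$ for all general } u \in N.
\end{equation}
By (\ref{e.f}), the scheme $\Sigma_z \subset \BP(W \oplus \Lambda_u \oplus \C) = \BP^{d+r+2}$ is given by
\begin{equation}\label{e.Sigma}
|w|^2=0, \qquad 2aw+p(v)=0, \qquad p_w(v,\cdot)=0.
\end{equation}
It contains the quadric $Q = \{[w,0,0] \mid |w|^2=0\}$. Where $a \neq 0$, the middle equation implies the other two, by the identity $|p|^2=0$ and its derivative. So the closure $\sC$ of $\{[-\frac12p(v),v,1]\}$ is an $r$-dimensional irreducible component of $\Sigma_z$. Letting $v$ tend to infinity along a line, we see that
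\begin{equation}\label{e.meet}
[p(v),0,0] \in \sC \cap Q \quad \mbox{whenever } p(v) \neq 0.
\end{equation}

\begin{proposition}\label{p.rigid}
The variety $Z$ is subadjoint in each of the following cases: {\rm (1)} $p=0$; {\rm (2)} $d \leq 0$; {\rm (3)} $\BP\T_z \cap \Sing(Z) = \emptyset$.
\end{proposition}

\begin{proof}
(1) By Proposition \ref{p.cubic}, $\Lambda_u$ is constant. So $P=0$ by (\ref{e.Lambda}), and $Z = \BP^1 \times \Q^{n-1}$.

(2) If $\dim W=1$, then $|p|^2=0$ forces $p=0$. So let $\dim W=2$. Then $p$ takes values in an isotropic line $\C w$, and $p_w=0$. Hence $\Lambda_u$ is constant along one ruling of the quadric surface $\BP N$. Write $U = A \otimes B$ with $\dim A = \dim B = 2$ and $N = \{a \otimes b\}$, so that $\Lambda_{a \otimes b} = \Lambda_a$ depends only on $[a]$. These spaces extend to a Lagrangian subbundle $\Lambda \subset P \otimes \sO$ on $\BP A$. The sections $a \mapsto M(a \otimes b)$ generate $\Lambda(1)$ at a general point, and $\Lambda$ has no trivial summand by (\ref{e.Lambda}). So $\Lambda \cong \sO(-1)^r$.

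The Lagrangian subspaces $\Pi_a = (a \otimes B) \oplus \Lambda_a \oplus (a \otimes B)$ of $V$ therefore form a bundle $\Pi \cong \sO(-1)^{n+1}$. Their union contains $L$, because $M^\dagger\Lambda_a \subset (a \otimes B)^\perp = a \otimes B$. Put $U' = H^0(\BP A, \Pi(1))$. The evaluation map $A \otimes U' \to V$ is then surjective, hence bijective, and it sends $a \otimes U'$ to $\Pi_a$. As these spaces are isotropic, $\sigma$ is the tensor product of an area form on $A$ and a nondegenerate symmetric form $g$ on $U'$. On the cone of vectors $v = a \otimes x$, we have $\sigma(v,{\rm d}v) = g(x,x)\, a \wedge {\rm d}a$. Since $[a]$ is not constant on $L$, it follows that $g(x,x)=0$ on $L$. Thus $Z = \BP^1 \times \Q^{n-1}$.

(3) We may assume that $p \neq 0$ and $d \geq 1$, so that $Q$ is irreducible of dimension $d$. Lines through $z$ lie in $\BP\T_z$, so $\Sigma_z$ is nonsingular by Proposition \ref{p.lines}. Thus $\sC$ is a nonsingular connected component of $\Sigma_z$, and $Q \subset \sC$ by (\ref{e.meet}). By (\ref{e.Sigma}), the Zariski tangent space of $\Sigma_z$ at $[w,0,0] \in Q$ has dimension $d+r-{\rm rank}(p_w)$. This must equal $r$, so $p_w$ has constant rank $d$ on $Q$. Theorem \ref{t.Graham} gives $r \geq 2d$.

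On the other hand, $\sC$ spans $\BP^{d+r+2}$, since it contains $Q$ and projects dominantly to $\BP(\Lambda_u \oplus \C)$. Its secant variety lies in the cubic $\{f^z=0\}$, which is singular along $\sC$. Theorem \ref{t.Zak} gives $r \leq 2d$. So equality holds, $\sC$ is a Severi variety, and $f^z$ is the equation of its secant variety. Then $Z$ has the fundamental forms of one of the varieties (\ref{e.four}), and Theorem \ref{t.HY} applies.
\end{proof}

\begin{proposition}\label{p.three}
If $Z=Z(\sM)$ is nondegenerate and not subadjoint, then $\dim\Sing(Z) \geq 3$.
\end{proposition}

\begin{proof}
By Proposition \ref{p.rigid}, we have $p \neq 0$, $d \geq 1$ and $\BP\T_z \cap \Sing(Z) \neq \emptyset$. Suppose that $\dim\Sing(Z) \leq 2$.

{\em Step 1: the components of $\Sing(Z)$.} Each component is preserved by ${\rm SL}(S)$, and its linear span is preserved by $\xi_M$ for all $M \in \sM$. A point whose part in $S \otimes U$ has rank two has a 3-dimensional ${\rm SL}(S)$-orbit. So each component is of one of the following types.
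\begin{itemize}
\item A subvariety of $\BP P$. Its points $v$ satisfy $M^\dagger v=0$ for all $M \in \sM$, so $v \in \Lambda_u$ for all general $u$. This is excluded by (\ref{e.Lambda}).
\item A plane $\BP((S \otimes x) \oplus \C v)$ with $x \in U$ and $v \in P$. It is disjoint from a general $\BP\T_z$, by (\ref{e.T}) and (\ref{e.Lambda}).
\item A Segre product of $\BP S$ with a point or a curve of $\BP U$.
\end{itemize}
Let $\Gamma \subset U$ be the cone over the union of the points and curves arising in the third type. Then $\dim\Gamma \leq 2$ and $\sM\Gamma=0$. Also $\Gamma \subset N$, because $q_Y|_L=0$. By (\ref{e.T}),
$$0 \neq \T_z \cap \Sing(L) = \{(x,0,0) \mid x \in \Gamma \cap u^\perp\}.$$

{\em Step 2: the endomorphisms $M^\dagger M$.} Take $0 \neq x \in \Gamma \cap u^\perp$. Since $\sM x=0$, the map $p$ takes values in the hyperplane of $W$ orthogonal to $x$. So $Q \not\subset \sC$, and $\Sigma_z$ is singular at the points (\ref{e.meet}). By Proposition \ref{p.lines}, the corresponding lines meet $\Sing(Z)$.

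Let $M \in \sM$ be such that $D = M^\dagger M \neq 0$. The scalar $D^2$ is zero, because $D\Gamma=0$. For a general $u \in N$ we have $Du \notin \C u$, and the previous paragraph shows that $Du-cu \in \Gamma$ for some $c \in \C$. Applying $D$ gives $c=0$. Thus $D(N) \subset \Gamma$. As $N+\C x$ is dense in $U$ and $Dx=0$, we get $D(U) \subset \Gamma$. The rank of the skew-symmetric map $D$ is even, so $K=D(U)$ is an isotropic 2-dimensional subspace, and $\Ker(D)=K^\perp$.

The cone $\Gamma$ contains only finitely many 2-dimensional subspaces, and $\sM$ is irreducible. So $K$ is independent of $M$, and $M^\dagger M$ kills $K^\perp$ for every $M \in \sM$. The scalars (\ref{e.scalar}) vanish since $\sM\Gamma=0$. By polarization, $M_1^\dagger M_2$ kills $K^\perp$ for all $M_1,M_2 \in \sM$. Then $M_2K^\perp \subset \Lambda_u$ for all general $u$, and (\ref{e.Lambda}) gives $\sM K^\perp=0$.

{\em Step 3: a singular $\BP^3$.} Fix $M$ with $D = M^\dagger M \neq 0$, and an isotropic complement $K'$ of $K^\perp$ in $U$. Then $D: K' \to K$ is bijective, and $(K \oplus K')^\perp$ is nondegenerate of dimension $d \geq 1$. Let $x,y$ be any basis of $K$. For $t \in \{0,1\}$, choose $x_t \in K'$ and $w_t \in (K \oplus K')^\perp$ with
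$$Dx_t = 2(y-tx), \qquad |w_t|^2 = -2\langle x,x_t\rangle.$$
Then $u_\tau = x + \tau w_t + \tau^2x_t$ lies in $N$ for all $\tau \in \C$. Substituting $u_\tau$ and $\pm\tau^{-1}M$ in (\ref{e.ZM}), we obtain arcs
$$\tau \mapsto (u_\tau,\ \pm\tau Mx_t,\ tu_\tau + y - tx) \in L,$$
all passing through $(x,0,y)$ at $\tau=0$. Subtracting the velocities for the two signs, we see that the Zariski tangent space of $L$ at $(x,0,y)$ contains $(0,Mx_0,0)$ and $(0,Mx_1,0)$. But $\omega(Mx_0,Mx_1) = \langle Dx_0,x_1\rangle \neq 0$, since $x_0,x_1$ is a basis of $K'$. So this tangent space is not isotropic, and $(x,0,y) \in \Sing(L)$. Hence $\Sing(Z)$ contains $\BP(S \otimes K) \cong \BP^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
A subadjoint variety is an equivariantly embedded Hermitian symmetric space. So the unipotent radical of the isotropy group is a nontrivial subgroup of $\Ker(\iota_z)$.

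Now suppose that $\Ker(\iota_z) \neq 1$ and that $Z$ is not subadjoint. Theorem \ref{t.class} leaves three possibilities.
\begin{itemize}
\item Condition (a) holds. Then $\dim\Sing(Z) \geq 2$ and $\Sec(Z) \neq \BP V$, by Proposition \ref{p.fix}.
\item $Z=Z_n$. Then $\dim\Sing(Z)=2$, by Proposition \ref{p.Zn}.
\item $Z=Z(\sM)$. Then $\dim\Sing(Z) \geq 3$, by Proposition \ref{p.three}.
\end{itemize}
In all three cases $\BP\T_z$ meets $\Sing(Z)$, by Propositions \ref{p.fix}, \ref{p.Zn} and \ref{p.rigid} respectively. This proves (i) and the uniqueness in (ii). Proposition \ref{p.Zn} shows that $Z_n$ has all the properties required in (ii).
\end{proof}

\begin{thebibliography}{dWVV}

\bibitem[Be]{Be} G. Benkart, On inner ideals and ad-nilpotent elements of Lie algebras. Trans. Amer. Math. Soc. 232 (1977), 61--81.

\bibitem[Bu06]{Bu06} J. Buczy\'nski, Legendrian subvarieties of projective space. Geom. Dedicata 118 (2006), 87--103.

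\bibitem[Bu07]{Bu07} J. Buczy\'nski, Toric Legendrian subvarieties. Transform. Groups 12 (2007), 631--646.

\bibitem[dWV]{dWV} B. de Wit and A. Van Proeyen, Special geometry, cubic polynomials and homogeneous quaternionic spaces. Comm. Math. Phys. 149 (1992); arXiv:hep-th/9112027.

\bibitem[dWVV]{dWVV} B. de Wit, F. Vanderseypen and A. Van Proeyen, Symmetry structure of special geometries. Nuclear Phys. B 400 (1993); arXiv:hep-th/9210068.

\bibitem[Gr]{Gr} W. Graham, Nonemptiness of symmetric degeneracy loci. Amer. J. Math. 127 (2005); arXiv:math/0305159.

\bibitem[Hw20]{Hw20} J.-M. Hwang, Prolongations of infinitesimal automorphisms of cubic hypersurfaces with nonzero Hessian. Acta Math. Vietnam. 45 (2020); arXiv:1612.09020.

\bibitem[Hw]{Hw} J.-M. Hwang, Characterizing subadjoint varieties among Legendrian varieties. Ann. Inst. Fourier, doi:10.5802/aif.3760.

\bibitem[HY]{HY} J.-M. Hwang and K. Yamaguchi, Characterization of Hermitian symmetric spaces by fundamental forms. Duke Math. J. 120 (2003), 621--634.

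\bibitem[IL]{IL} B. Ilic and J. M. Landsberg, On symmetric degeneracy loci, spaces of symmetric matrices of constant rank and dual varieties. Math. Ann. 314 (1999), 159--174.

\bibitem[Ja]{Ja} N. Jacobson, {\em Lie algebras}. Interscience, 1962.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, Legendrian varieties. Asian J. Math. 11 (2007); arXiv:math/0407279.

\bibitem[Ye1]{Ye1} Y.-G. Ye, Legendrian varieties of codegree four, the curvature quartic and Freudenthal triple systems. arXiv:2612.13558.

\bibitem[Ye2]{Ye2} Y.-G. Ye, Lines, cubic forms and the codegree of Legendrian varieties. arXiv:2612.13561.

\bibitem[Za]{Za} F. L. Zak, {\em Tangents and secants of algebraic varieties}. Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
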